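\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vp}{\varphi}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\nca}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title[Counterexamples to pseudolocality]{Laplacian flow: counterexamples to pseudolocality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Perelman's pseudolocality theorem fails for the Laplacian flow of closed $G_2$-structures. On a fixed compact manifold, we construct initial data of uniformly bounded geometry which are torsion-free and nearly flat on arbitrarily large balls, and whose curvature at the center becomes arbitrarily large by time $4$. The examples contain a long neck modelled on a shrinking Laplacian soliton on a solvable Lie group.
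\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A {\it closed $G_2$-structure} on a $7$-manifold $M$ is a closed positive $3$-form $\vp$. It induces a metric $g$, and its failure to be parallel is measured by the torsion $2$-form $\tau$:
\begin{equation}\label{tau}
d\ast\vp=\tau\wedge\vp, \qquad \Delta\vp=d\tau.
\end{equation}
The {\it Laplacian flow} $\frac{\partial}{\partial t}\vp=\Delta\vp$ was proposed by Bryant \cite{Bry} as a way of finding metrics with holonomy in $G_2$. Along it, $g$ evolves by the Ricci flow plus terms quadratic in $\tau$, and much of the basic theory of the Ricci flow has been carried over (see \cite{BX,LW}).

One of the main tools in the study of Ricci flow singularities is the following theorem of Perelman. It says that a nearly Euclidean region stays regular for a definite time, no matter what the rest of the manifold looks like.

\begin{theorem}\cite[Theorem 10.3]{Per}\label{Per}
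For each $n$ there exist $\epsilon,\delta>0$ with the following property. Let $g(t)$, $0\leq t\leq(\epsilon r_0)^2$, be a Ricci flow on a compact $n$-manifold. Suppose that at $t=0$ the ball $B(q,r_0)$ has $|\Rm|\leq r_0^{-2}$ and at least $1-\delta$ times the Euclidean volume. Then $|\Rm|\leq(\epsilon r_0)^{-2}$ on the $g(t)$-ball of radius $\epsilon r_0$ around $q$, for all $0\leq t\leq(\epsilon r_0)^2$.
\end{theorem}

This property is known as {\it pseudolocality}, and it is natural to ask:

\begin{quote}
(Q) Does pseudolocality hold for the Laplacian flow?
\end{quote}

To the best of our knowledge, this has remained open. The derivative estimates of Lotay and Wei \cite{LW}, the local curvature estimates of Li \cite{Li} and the noncollapsing theorem of Chen \cite{Chn} all assume a bound on curvature or torsion along the flow. The point of Theorem \ref{Per} is that only the initial time enters the hypotheses. Our main result answers (Q) in the negative, even if the initial geometry is controlled on the whole manifold.

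\begin{theorem}\label{main}
Let $Z$ be the twistor space of a compact oriented hyperbolic $4$-manifold, let $M=Z\times S^1$ and fix $q\in M$. For all large $j\in\mathbb{N}$ there is a closed $G_2$-structure $\vp_j$ on $M$ such that:
\begin{itemize}
\item[(i)] For each $k\geq 0$, $|\nabla^k\Rm|$ and $|\nabla^k\tau|$ are bounded on $M$ uniformly in $j$. The injectivity radius has a uniform positive lower bound.

\item[(ii)] $\vp_j$ is torsion-free on the closed ball $B_j$ of radius $j$ around $q$, and $(M,\vp_j,q)$ converges smoothly, in the pointed sense, to the flat $\RR^7$.

\item[(iii)] The Laplacian flow solution starting at $\vp_j$ exists for all $t\geq 0$, and
$$
\int_0^4|\Rm|(q',t)\,dt\geq j, \qquad\forall q'\in B_j.
$$

\item[(iv)] Its scalar curvature is less than $-j^2/512$ at some point of $B_j\times[0,4]$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
There are no $\epsilon,\delta>0$ for which Theorem \ref{Per} holds for the Laplacian flow on $M$. This is still the case if the initial structure is required to be torsion-free on $B(q,r_0)$ and the conclusion is weakened to $|\Rm|(q,t)\leq C/t+(\epsilon r_0)^{-2}$, for any fixed $C$.
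\end{corollary}

The examples grew out of Lauret's discovery \cite{Lau} of shrinking Laplacian solitons on solvable extensions $G_a$ of the complex Heisenberg group. We insert into $M$ a long neck modelled on $G_{1/4}$. On $M$ the flow reduces to a single equation of porous medium type, and along the neck the unknown grows quadratically while the curvature stays bounded (see Example \ref{shrinker}). Quadratic growth is exactly the rate at which data at distance $\nu$ launch a front of speed comparable to $\nu$. A long enough neck therefore sends a front through the flat region in a time that does not depend on the size of that region.

The criticality of such a growth rate is a classical fact for the porous medium equation (see \cite{AC}). Pseudolocality is also known to fail for {\it incomplete} Ricci flows, by an example of Topping (see \cite[Chapter 21]{CCG}). The closed $G_2$-structures we use are the hyperbolic counterparts of those studied over $\mathbb{CP}^3$ in \cite{CS,HN,HJN}, and shrinker ends with the same exponential growth as our neck appear in \cite{HJN}. Other reductions of the flow or of its soliton equation to one space variable can be found in \cite{HWY,Bal,Fow}.

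Along the way, we also obtain the following:
\begin{itemize}
\item Every Laplacian flow solution in the symmetry class considered is immortal (see Proposition \ref{immortal}).
\item Up to scaling, the counterexamples all lie in one connected set of cohomologous closed $G_2$-structures (see Remark \ref{class}).
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{The Laplacian flow}
We follow the conventions in \cite{Bry,Lau}. In an adapted orthonormal coframe,
\begin{equation}\label{std}
\vp=\omega\wedge e^7+\rho^+, \qquad \ast\vp=\tfrac12\omega^2+\rho^-\wedge e^7,
\end{equation}
where $\omega=e^{12}+e^{34}+e^{56}$ and $\rho^++i\rho^-=(e^1+ie^2)\wedge(e^3+ie^4)\wedge(e^5+ie^6)$. Wedging with $\vp$ is injective on $2$-forms, so the first equation in \eqref{tau} determines $\tau$.

On a compact manifold, the Laplacian flow has a unique solution for each closed initial $G_2$-structure (see \cite{BX,LW}). By \cite[Sections 4.6 and 6]{Bry}, the scalar curvature is $R=-\frac12|\tau|^2$, the tensor $\frac{\partial}{\partial t}g+2\Ric$ is a universal quadratic expression in $\tau$, and $\frac{\partial}{\partial t}\vol=\frac13|\tau|^2\vol$. Hence there is a universal constant $C$ such that, pointwise,
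\begin{equation}\label{basic}
|\tau|^2\leq C|\Rm|, \qquad \left|\tfrac{\partial}{\partial t}g\right|\leq C|\Rm|, \qquad \tfrac{\partial}{\partial t}\vol\geq 0.
\end{equation}
We also need the doubling-time estimate \cite[Proposition 4.1]{LW}: a bound on $|\Rm|+|\nabla\tau|$ over the whole of $M$ at $t=0$ persists, up to a universal factor, for a time depending only on that bound.

\subsection{Hyperbolic twistor spaces}
The geometry recalled here is well known (see \cite{Rez,FP,PR}). Let $X$ be a compact oriented $4$-manifold of constant curvature $-1$. On its oriented orthonormal frame bundle, let $\theta^1,\dots,\theta^4$ be the tautological $1$-forms and set
$$
\sigma_1=\theta^{12}+\theta^{34}, \qquad \sigma_2=\theta^{13}-\theta^{24}, \qquad \sigma_3=\theta^{14}+\theta^{23}.
$$
The connection forms $A_1,A_2,A_3$ of $\Lambda^2_+X$ satisfy, for $(i,j,k)$ cyclic,
\begin{equation}\label{streq}
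d\sigma_i=-A_j\wedge\sigma_k+A_k\wedge\sigma_j, \qquad dA_i+A_j\wedge A_k=\sigma_i.
\end{equation}
The {\it twistor space} $Z$ is the quotient of the frame bundle by the stabilizer $\mathrm{U}(2)$ of $\sigma_1$. It is an $S^2$-bundle over $X$, and $A_2^2+A_3^2$ is the unit round metric on its fibers. The forms
$$
\omega_1=\sigma_1, \qquad \omega_2=A_3\wedge A_2,
$$
$$
\alpha=A_2\wedge\sigma_3-A_3\wedge\sigma_2, \qquad \beta=-A_2\wedge\sigma_2-A_3\wedge\sigma_3
$$
descend to $Z$. From \eqref{streq} and $\sigma_i\wedge\sigma_j=2\delta_{ij}\theta^{1234}$ one obtains
\begin{equation}\label{dZ}
d\omega_1=-\alpha, \qquad d\omega_2=\alpha, \qquad d\beta=2\omega_1\wedge\omega_2-2\omega_1^2, \qquad \omega_i\wedge\alpha=0.
\end{equation}

\section{Invariant solutions}\label{inv}

Let $s$ be a periodic coordinate on $S^1$, of any period. Consider smooth functions $u(s),w(s)$ on $\RR$ which increase by the same amount $\Lambda$ over a period and satisfy
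$$
u_s>0, \qquad w_s>0, \qquad P:=w-u>0.
$$
Then
\begin{equation}\label{phi}
\vp=d(u\,\omega_1+w\,\omega_2)=du\wedge\omega_1+dw\wedge\omega_2+P\alpha
\end{equation}
is a well-defined closed $3$-form on $M=Z\times S^1$. Define $a>0$ by $a^3=u_s^2w_s/P^2$, let $dr=a\,ds$, and denote $d/dr$ by a prime. The functions $x:=u'$ and $y:=w'$ satisfy
$$
x^2y=P^2, \qquad P'=y-x.
$$
It follows that $\vp$ has the form \eqref{std} in the coframe
\begin{equation}\label{coframe}
e^i=\sqrt{x}\,\theta^i \quad (i\leq 4), \qquad e^5=-\sqrt{y}\,A_3, \qquad e^6=-\sqrt{y}\,A_2, \qquad e^7=dr,
\end{equation}
with $\omega=x\omega_1+y\omega_2$, $\rho^+=P\alpha$ and $\rho^-=P\beta$. We call these $G_2$-structures {\it invariant}. Their volume form is $aP^2$ times a fixed $7$-form.

\begin{lemma}\label{torsion}
The torsion of \eqref{phi} is $\tau=\tau_1\omega_1+\tau_2\omega_2$, where
$$
\tau_1=x'-\frac{2xy}{P}, \qquad \tau_2=y'+\frac{2xy+2y^2}{P}=-\frac{2y}{x}\,\tau_1.
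$$
In particular, $|\tau_1|\leq x|\tau|$ and $|\tau_2|\leq y|\tau|$.
\end{lemma}

\begin{proof}
We have $\ast\vp=\frac12x^2\omega_1^2+xy\,\omega_1\wedge\omega_2+P\beta\wedge dr$, so \eqref{dZ} gives
$$
d\ast\vp=dr\wedge\big((xx'-2P)\,\omega_1^2+((xy)'+2P)\,\omega_1\wedge\omega_2\big).
$$
On the other hand,
$$
(\tau_1\omega_1+\tau_2\omega_2)\wedge\vp=dr\wedge\big(x\tau_1\,\omega_1^2+(y\tau_1+x\tau_2)\,\omega_1\wedge\omega_2\big).
$$
Comparing coefficients and using $P/x=xy/P$, we get the formula for $\tau_1$ and the first formula for $\tau_2$. The second one follows from $2x'/x+y'/y=2(y-x)/P$.
\end{proof}

Since $u_s>0$, we may write $P=F(u)$ for a positive $\Lambda$-periodic function $F$, and then
$$
p:=1+F_u=y/x>0, \qquad x^3=F^2/p.
$$
The flow turns out to be governed by the following quasilinear equation:
\begin{equation}\label{pde}
F_t=\nca(F):=F^{4/3}p^{-2/3}\left(p_u+\frac{4p^2+2p}{F}\right).
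\end{equation}
In divergence form,
\begin{equation}\label{div}
\nca(F)=3\Psi_u+\frac{6\Psi}{F}, \qquad\mbox{where}\quad \Psi:=(F^4p)^{1/3}.
\end{equation}

\begin{proposition}\label{immortal}
The Laplacian flow solution starting at an invariant $G_2$-structure exists for all $t\geq0$. It is given by \eqref{phi}, where
\begin{equation}\label{uw}
u_t=\tau_1, \qquad w_t=\tau_2
\end{equation}
at fixed $s$. The function $F(u,t)$ defined by $P=F(u,t)$ solves \eqref{pde}, and $F\geq\min F(\cdot,0)$.
\end{proposition}

\begin{proof}
We first solve \eqref{pde} with the given periodic initial value. The equation is parabolic as long as $F,p>0$, so there is a smooth solution on a maximal interval $[0,T_+)$. At a spatial extremum of $F$ we have $p=1$ and $F_t=F^{4/3}F_{uu}+6F^{1/3}$. The maximum principle therefore gives
$$
\min F(\cdot,0)\leq F\leq\big(\max F(\cdot,0)^{2/3}+4t\big)^{3/2}.
$$

To bound $p$, we set
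$$
J:=\frac{F^4(2p+1)^3}{p^2}, \qquad V:=p_u+\frac{4p^2+2p}{F}, \qquad m:=\frac{2(p-1)}{p(2p+1)}.
$$
Then $F_t=x^2V$, and differentiation gives
$$
(\log J)_u=mV, \qquad (\log J)_t=\frac{4x^2V}{F}+m\,(x^2V)_u.
$$
At a spatial maximum of $J$ with $p\neq1$ we have $V=0$, and hence $(\log J)_t=x^2(\log J)_{uu}\leq0$. Thus for $\varepsilon>0$ and $t_1<T_+$, the maximum of $\log J-\varepsilon t$ over $0\leq t\leq t_1$ is attained either at $t=0$ or at a point where $p=1$. In the second case $J=27F^4$ there.

If $T_+$ were finite, $J$ would therefore be bounded, and $(F,p)$ would stay in a compact subset of $(0,\infty)^2$. Then $p$ solves a uniformly parabolic equation $p_t=(x^2p_u+G)_u$ with $G$ bounded, so it is uniformly H\"older continuous. The Schauder estimates bound all higher derivatives (see \cite[Chapters III and IV]{LSU}), contradicting the maximality of $T_+$. Hence $T_+=\infty$.

The formulas $x^3=F^2/p$, $y=px$ and $\frac{d}{dr}=x\frac{\partial}{\partial u}$ now express $\tau_1,\tau_2$ as smooth periodic functions of $(u,t)$. By Lemma \ref{torsion},
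$$
\tau_2-p\tau_1=xp'+\frac{2xy+4y^2}{F}=\nca(F).
$$
Let $u(s,t)$ solve the ODE $u_t=\tau_1(u,t)$ with the given initial value. It is defined for all $t\geq0$, satisfies $u_s>0$, and increases by $\Lambda$ over a period. The function $w:=u+F(u,t)$ has $w_s=pu_s>0$ and $w_t=p\tau_1+F_t=\tau_2$. Thus \eqref{uw} holds and $\frac{\partial}{\partial t}\vp=d\tau$. By uniqueness, this is the Laplacian flow solution.
\end{proof}

There is a second description of invariant $G_2$-structures, better suited to curvature estimates. Let $f(r)$ and $S(r)>0$ be smooth periodic functions such that
\begin{equation}\label{fS}
3S'=e^{2f}-e^{-f}.
\end{equation}
We set
\begin{equation}\label{xy}
x=S^2e^{-f}, \qquad y=S^2e^{2f}, \qquad P=S^3, \qquad u=\int_0^rx, \qquad w=u+P.
\end{equation}
Then $w'=y$ and $x^2y=P^2$, so this defines an invariant $G_2$-structure for which $r$ is the arclength parameter. Let
$$
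h_1:=\frac{x}{P}=\frac{e^{-f}}{S}, \qquad h_2:=\frac{y}{P}=\frac{e^{2f}}{S}.
$$

\begin{lemma}\label{bdd}
Consider a family of $G_2$-structures as in \eqref{xy} for which $x,y\geq1$ and the period of $r$ is at least $1$. If $h_1$, $h_2$ and each derivative $f^{(k)}$, $k\geq1$, are uniformly bounded, then the family satisfies part {\rm (i)} of Theorem \ref{main}.
\end{lemma}

\begin{proof}
Write the Levi-Civita connection form of $X$ as a $\mathfrak{u}(2)$-valued form $\pi$ plus a term linear in $A_2,A_3$. We have $1/\sqrt{y}=h_1$ and $\sqrt{y}/x=h_2$. By \eqref{streq}, the torsion of the connection $\pi$ in the coframe \eqref{coframe} is therefore linear in $h_1$, $h_2$, $x'/x$ and $y'/y$, with constant coefficients. Its curvature is linear in $1/x=h_1h_2$ and $1/y=h_1^2$.

It follows that the components of $\nabla^k\Rm$ and $\nabla^k\tau$ are universal polynomials in $h_1,h_2,x'/x,y'/y$ and their $r$-derivatives. Since $3S'/S=h_2-h_1$, these are in turn polynomials in $h_1,h_2,f',f'',\dots$, so they are bounded.

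Finally, $M$ is a Riemannian submersion over $(X\times S^1,\,x\,g_X+dr^2)$, whose fibers are round spheres of radius $\sqrt{y}\geq1$. As $x\geq1$ and $x'/x$ is bounded, unit balls in $M$ have volume bounded from below. Together with the curvature bound, this bounds the injectivity radius from below by \cite[Theorem 4.7]{CGT}.
\end{proof}

\begin{example}\label{tf} ({\it Torsion-free solutions})
By Lemma \ref{torsion}, the structure \eqref{xy} is torsion-free if and only if
\begin{equation}\label{tfode}
3Sf'=-4e^{2f}-2e^{-f}.
\end{equation}
These are the incomplete metrics of Bryant and Salamon \cite{BS} over a hyperbolic base. We denote by $(f_*,S_*)$ the solution to \eqref{fS} and \eqref{tfode} near $r=0$ with $f_*(0)=0$ and $S_*(0)=1$. For each $\lambda>0$, the pair $(f_*(r/\lambda),\lambda S_*(r/\lambda))$ is again a solution, and it gives the same $G_2$-structure multiplied by $\lambda^3$.

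We also need the corresponding stationary solution to \eqref{pde}. Consider the curve parametrized by $p\in(0,\infty)$ through
$$
\Pi=\left(\frac{27p^2}{(2p+1)^3}\right)^{1/4}, \qquad \eta=\int_p^\infty\frac{\Pi(\xi)}{4\xi^2+2\xi}\,d\xi.
$$
The integral converges at both $0$ and $\infty$. Thus $\Pi$ is a positive function of $\eta$ on a bounded interval $(0,\eta_0)$, and it tends to $0$ at both ends. Differentiating, we find that $\Pi_\eta=p-1$ and $p_\eta=-(4p^2+2p)/\Pi$, that is, $\nca(\Pi)=0$. Moreover,
$$
(\Pi^5)_\eta=\frac{135\,p^2(p-1)}{(2p+1)^3}
$$
is always less than $135/8$, and it tends to $135/8$ as $\eta\to0$. Hence
\begin{equation}\label{arch}
\Pi(\eta)\leq2\eta^{1/5} \quad\mbox{on } (0,\eta_0), \qquad \Pi(\eta)\geq\eta^{1/5} \quad\mbox{for small } \eta.
\end{equation}
For any $\mu>0$ and $\nu\in\RR$, the function $\mu\Pi((u-\nu)/\mu)$ is stationary as well.
\end{example}

\begin{example}\label{shrinker} ({\it A neck modelled on Lauret's shrinker})
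Suppose that $f'=1$ on a long interval. It follows from \eqref{fS} and \eqref{xy} that, as $f\to\infty$,
\begin{equation}\label{neck}
S=\tfrac16e^{2f}+O(1), \qquad u=\tfrac1{108}e^{3f}+O(e^f), \qquad \frac{P}{u^2}\longrightarrow54,
\end{equation}
where the error terms depend only on the data at the left end of the interval. Thus $h_1\to0$ and $h_2\to6$. The curvature of $\pi$ tends to zero, and the structure equations of \eqref{coframe} converge to
$$
de^i=\tfrac32e^{7i} \quad (i\leq4), \qquad de^7=0,
$$
$$
de^5=3e^{75}-6(e^{14}+e^{23}), \qquad de^6=3e^{76}-6(e^{13}-e^{24}).
$$
This is the Lie algebra of the shrinking soliton $G_{1/4}$ in \cite[Example 4.10]{Lau}, with its bracket multiplied by $-6$.

The soliton can also be seen in \eqref{div}. For $u\sim\nu$ and $F\sim\nu^2$ with $\nu$ large, the equation becomes $F_t=3\big((F^4F_u)^{1/3}\big)_u$ to leading order. The latter has the solution $54u^2(1-108t)^{-3/2}$, whose singular time $\frac{1}{108}$ is that of the rescaled soliton. Only \eqref{neck} is used in the proofs below.
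\end{example}

\section{Failure of pseudolocality}\label{fail}

We begin by showing that a long stretch of quadratic growth is felt at the origin by time $4$. Nothing is assumed about the initial data in between.

\begin{proposition}\label{front}
There is a constant $\nu_0$ with the following property. Let $F$ be a periodic solution to \eqref{pde} with $F,p>0$. If $\nu\geq\nu_0$ and $F(u,0)\geq u^2$ for all $u\in[\nu,\nu^3]$, then
$$
F(u,4)\geq\frac{\nu^2}{6}, \qquad\forall u\in[-\nu,\nu].
$$
\end{proposition}

\begin{proof}
We use the comparison principle. Let $W$ be smooth on a compact space-time region, with $W>0$, $1+W_u>0$ and $W_t\leq\nca(W)$. If $W\leq F$ on the parabolic boundary, then $W\leq F$ everywhere in the region, since $F-W$ satisfies a linear parabolic inequality with bounded coefficients.

Our two barriers tend to zero at lateral ends of their domains. This causes no difficulty: $F\geq F_0:=\min F(\cdot,0)>0$, so it suffices to compare where the barrier is at least $F_0/2$.

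Define $\mu$ by $2\mu^{4/5}=\nu^{9/5}$, and let
$$
W_1(u):=\mu\,\Pi\left(\frac{u-\nu}{\mu}\right), \qquad \nu<u<\nu+\mu\eta_0.
$$
Since $\mu$ is a constant times $\nu^{9/4}$, for large $\nu$ this interval contains $2\nu$ and is contained in $[\nu,\nu^3]$. By \eqref{arch}, $W_1(u)\leq\nu^{9/5}u^{1/5}\leq u^2\leq F(u,0)$ on it. As $W_1$ is stationary, $F\geq W_1$ for all $t\geq0$. The second inequality in \eqref{arch} then gives, for large $\nu$,
\begin{equation}\label{right}
F(2\nu,t)\geq\mu\,\Pi(\nu/\mu)\geq\mu^{4/5}\nu^{1/5}=\frac{\nu^2}{2}, \qquad\forall t\geq0.
\end{equation}

The second barrier is a travelling front. Let $b=(\nu/4)^3$ and
$$
W_2(u,t):=\sqrt{2b\left(u-\nu+\tfrac34\nu t\right)}, \qquad 0\leq t\leq4, \quad \nu-\tfrac34\nu t<u\leq2\nu.
$$
Then $W_2(W_2)_u=b$, so the function $\Psi$ in \eqref{div} associated with $W_2$ is $W_2(W_2+b)^{1/3}$. It follows that
$$
\nca(W_2)\geq3\Psi_u\geq3b^{1/3}(W_2)_u=\tfrac34\nu\,(W_2)_u=(W_2)_t.
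$$
On its whole domain, $W_2\leq\sqrt{8b\nu}=\nu^2/\sqrt8<\nu^2/2$. Thus $W_2\leq F$ at $t=0$ by hypothesis, and at $u=2\nu$ by \eqref{right}. We conclude that $W_2\leq F$ everywhere on that domain. For $|u|\leq\nu$, this gives
$$
F(u,4)\geq\sqrt{2b\nu}=\frac{\nu^2}{\sqrt{32}}\geq\frac{\nu^2}{6}. \qedhere
$$
\end{proof}

\begin{example}\label{data} ({\it The initial data})
We fix a large integer $j$, and then a number $L$ which is large depending on $j$. In this example, $C$ denotes constants independent of both.

On $[-j-1,j+1]$ we set $f(r)=\chi(r)f_*(r/j^2)$. Here $\chi$ is a cutoff function which equals $1$ on $[-j,j]$, vanishes near $\pm(j+1)$, and has derivatives bounded independently of $j$. To the right of $j+1$, consider the continuous piecewise linear function which successively
\begin{itemize}
\item equals $0$ on an interval of length $1$;
\item rises with slope $1$ up to $L$;
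\item falls with slope $-1$ down to $-1$;
\item equals $-1$ on an interval of length $\ell\geq1$;
\item rises with slope $1$ up to $0$, and equals $0$ on an interval of length $1$.
\end{itemize}
On this part, we let $f$ be its convolution with a fixed even nonnegative bump function of integral $1$, supported in $[-\frac12,\frac12]$. Then $f$ vanishes near both ends of its interval of definition, so it extends to a smooth periodic function. All its derivatives are bounded independently of $j$, $L$ and $\ell$, and $|f'|\leq1$, $f\geq-1$.

The integral of $e^{2f}-e^{-f}$ over a period is positive for $\ell=1$, because $L$ is large, and it tends to $-\infty$ as $\ell\to\infty$. We choose $\ell$ so that it vanishes. The solution $S$ to \eqref{fS} with $S(0)=j^2$ is then periodic.

On $[-j-1,j+1]$ we have $|f|\leq C/j$, and so $|S-j^2|\leq C$. On the rest of the period, $f$ is first nonnegative and then nonpositive. Hence $S$ first increases and then decreases to its value at $-j-1$, and therefore $S\geq j^2/2$ everywhere. We denote by $\vp_{j,L}$ the resulting $G_2$-structure \eqref{xy}, and we place the point $q$ at $r=0$. It has the following properties.

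(a) {\it The geometry is uniformly bounded.} If $f(r)\geq1$, then $f\geq f(r)-1\geq0$ on $[r-1,r]$. Integrating \eqref{fS},
$$
3S(r)\geq3S(r-1)+e^{2f(r)-2}-1\geq e^{2f(r)-2}.
$$
Thus $h_2\leq3e^2$ at such points, and this bound is obvious where $f\leq1$. Also $h_1\leq e$, $x\geq S^{3/2}/(\sqrt3\,e)\geq1$ and $y\geq S^2e^{-2}\geq1$. So Lemma \ref{bdd} applies, uniformly in $j$ and $L$.

(b) {\it The structure is torsion-free and nearly flat near $q$.} On $\{|r|\leq j\}$, which contains $B_j$, we have $(f,S)=(f_*(r/j^2),j^2S_*(r/j^2))$. By Example \ref{tf}, $\vp_{j,L}$ is there $j^6$ times a fixed torsion-free $G_2$-structure, independently of $L$. This gives pointed smooth convergence to the flat $\RR^7$ as $j\to\infty$. Moreover, on this region,
\begin{equation}\label{size}
x=j^4(1+o(1)), \qquad P=j^6(1+o(1)), \qquad |u|\leq2j^5,
\end{equation}
where $o(1)$ tends to zero uniformly as $j\to\infty$.

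(c) {\it The growth is quadratic along the neck.} On the first rising piece, $f'=1$ while $1\leq f\leq L-1$, and the data at the left end of this piece do not depend on $L$. By \eqref{neck}, for each $j$ and every sufficiently large $\nu$ we can choose $L$ so that $F(u)\geq u^2$ on $[\nu,\nu^3]$.
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
For each large $j$ we take $\vp_j=\vp_{j,L}$, where $L$ is chosen as in (c) for a number $\nu\geq\max\{\nu_0,3j^5\}$ to be specified below. Parts (i) and (ii) follow from (a) and (b), and the solution is immortal by Proposition \ref{immortal}.

We use the initial arclength as the fixed coordinate $s$, so that $a=1$ at $t=0$, and we write $u_0,w_0,P_0$ for the initial values. Proposition \ref{front} says that, for every $s$,
\begin{equation}\label{alt}
|u(s,4)|>\nu \qquad\mbox{or}\qquad P(s,4)\geq\nu^2/6.
\end{equation}

To prove (iii), let $q'\in B_j$ and $K=\int_0^4|\Rm|(q',t)\,dt$. By \eqref{basic}, the values of $x$ and $y$ at $q'$, and hence also that of $P=x\sqrt{y}$, change by a factor of at most $e^{CK}$ during $[0,4]$. Also $\int_0^4|\tau|(q',t)\,dt\leq C\sqrt{K}$, while $|u_t|\leq x|\tau|$ by \eqref{uw} and Lemma \ref{torsion}. Together with \eqref{size}, this shows that at $q'$ and $t=4$,
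$$
|u|+P\leq C_1j^6e^{C_1K},
$$
for a universal constant $C_1$. By \eqref{alt}, the left hand side is at least $\nu$. We choose $\nu\geq C_1j^6e^{C_1j}$ and obtain $K\geq j$.

To prove (iv), suppose that $|\tau|\leq j/16$ on $B_j\times[0,4]$. As $|\tau|$ depends only on $(s,t)$, this bound then holds on the triangle
$$
D=\left\{(s,t):0\leq t\leq4,\ |s|\leq j-\tfrac14jt\right\}.
$$
Let $t_1\leq4$ be the largest time such that $P\leq2P_0$ on $D_1:=D\cap\{t\leq t_1\}$. The volume density $aP^2$ is nondecreasing in $t$, so $a\geq\frac14$ on $D_1$. Since $x=u_s/a$ and $y=w_s/a$, Lemma \ref{torsion} gives
$$
|u_t|\leq\tfrac14j\,u_s, \qquad |w_t|\leq\tfrac14j\,w_s \qquad\mbox{on } D_1.
$$
Following the lines $s\pm\frac14jt=\mathrm{const}$ back to $t=0$, we find that $u_0(-j)\leq u\leq u_0(j)$ and $w\leq w_0(j)$ on $D_1$. By \eqref{size},
$$
|u|\leq2j^5, \qquad P\leq w_0(j)-u_0(-j)=j^6(1+o(1))\leq\tfrac32P_0 \qquad\mbox{on } D_1.
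$$
Hence $t_1=4$. At the vertex $(0,4)$ these two bounds contradict \eqref{alt}, because $\nu\geq3j^5$. Therefore $|\tau|>j/16$ at some point of $B_j\times[0,4]$, and there $R=-\frac12|\tau|^2<-j^2/512$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Given $\epsilon,\delta>0$, let $r_0=2/\epsilon$, so that $(\epsilon r_0)^2=4$. By part (ii) of Theorem \ref{main}, for all large $j$ the structure $\vp_j$ is torsion-free on $B(q,r_0)$ and satisfies the hypotheses of Theorem \ref{Per} there.

By part (i) and the doubling-time estimate, the curvatures of the solutions are uniformly bounded on $M\times[0,t_0]$, for some $t_0>0$ independent of $j$. Part (iii) then provides times $t_j\in[t_0,4]$ with $|\Rm|(q,t_j)\to\infty$. This violates any bound of the form $C/t+(\epsilon r_0)^{-2}$.
\end{proof}

\begin{remark}\label{class}
Divide \eqref{phi} by $\Lambda$ and use $s=u/\Lambda$ as the coordinate on $S^1=\RR/\ZZ$. Every invariant $G_2$-structure then takes the form
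$$
ds\wedge(\omega_1+\omega_2)+d(P\omega_2), \qquad P>0, \quad P_s>-1.
$$
These forms make up a convex set of cohomologous closed $G_2$-structures. Since pseudolocality is a scale-invariant statement, it already fails within this set.
\end{remark}

Our solutions remain smooth, and the balls $B_j$ are torsion-free and nearly flat but not exactly flat. We do not know the answer to the following.

\begin{question}
Can the balls in Theorem \ref{main} be taken to be exactly flat? Can the flow become singular inside them by a fixed time?
\end{question}

The other basic estimate in \cite{Per} is the no local collapsing theorem, which is known for the Laplacian flow only under assumptions on the torsion along the flow (see \cite{Chn}).

\begin{question}
Does the no local collapsing theorem also fail for the Laplacian flow?
\end{question}

\end{document}
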